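# Sharp Competitive Rates for Two-Sample Testing under Central Differential Privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minimax theory describes the hardest pair of distributions in a class. We ask how well one private two-sample test can perform on every pair. The benchmark is the least sample size $n$ at which a label-invariant $\varepsilon$-differentially private test, designed with full knowledge of the two distributions, can tell them apart. We determine, up to logarithmic factors and at every privacy level, how many records a single test needs to match this benchmark on all pairs of discrete distributions at once. The answer has four regimes. Without privacy it is $n^{7/6}$, which closes the gap between the bounds $n^{7/6}$ and $n^{3/2}$ of Acharya, Das, Jafarpour, Orlitsky, Pan and Suresh (2012). As privacy strengthens, the price of not knowing the distributions falls. For $\varepsilon\le n^{-2/3}$, one polynomial-time test is optimal on every instance up to logarithmic factors. The same rates hold for classification. The upper bound rests on a structure theorem showing that whatever a label-invariant private test can detect is visible in about $n^{1/3}$ local statistics.

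## 1 Introduction

A hospital comparing two cohorts faces one pair of distributions, which is rarely the least favorable pair in a smoothness class. Kim (2026) determined the worst-case limits of private two-sample testing for Hölder densities, by binning the data and testing the resulting histograms. Worst-case limits do not say whether a test wastes records on the pair that actually generated the data.

This paper answers that question for discrete distributions, with no assumption on support size, cell probabilities or distance. Through binning, the answer also applies to continuous data.

### 1.1 Problem Setup and Rate Preview

We observe independent samples from distributions $p$ and $q$ on a countable alphabet and test $H_0:p=q$. A test is *symmetric* if renaming the symbols does not affect it. The usual histogram tests are symmetric, including collision, chi-square and split-statistic tests.

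Suppose an oracle knows $p$ and $q$, and its best symmetric $\varepsilon$-private test needs $n$ records. We show that a single test, knowing neither distribution, needs $n\,\Gamma(n,\varepsilon)$ records up to logarithmic factors, where

$$
\Gamma(n,\varepsilon)=\frac{n^{1/6}}{\kappa}\ \vee\ \frac{n^{1/9}}{\kappa^{1/3}}\ \vee\ 1,
\qquad
\kappa=1\vee\frac{1}{n\varepsilon^2}. \tag{1}
$$

No smaller number suffices.

### 1.2 Contributions

- We determine the competitive sample complexity at every privacy level (Theorem 1 and Corollary 2). The result is new even without privacy.
- We prove a necessary condition for any symmetric private test to succeed on a given pair (Proposition 4). Three kinds of local moments, together with the counts of rare symbols, account for all of its power.
- We give an explicit private test that detects each of these signals (Proposition 5 and Theorem 6), and a matching lower bound (Proposition 7).
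- We transfer the result to classification and to continuous data with unknown bin resolution (Corollaries 3 and 8).

### 1.3 Related Work

**Competitive testing.** Acharya et al. (2011) introduced the comparison with the best symmetric test. Acharya et al. (2012) proved that $\tilde O(n^{3/2})$ records suffice and that $\tilde\Omega(n^{7/6})$ are necessary, for both two-sample testing and classification. We know of no later improvement and of no private counterpart. At $\varepsilon=\infty$, our lower bound recovers theirs.

**Minimax and local minimax testing.** Chan et al. (2014) found the worst-case nonprivate complexity. Valiant and Valiant (2017) studied identity testing for each fixed null. Diakonikolas and Kane (2016) and Lam-Weil et al. (2022) gave distribution-dependent bounds for two samples. These results control the worst alternative at a given distance. Our benchmark is tailored to the alternative itself.

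**Private testing.** Minimax rates are given by Aliakbarpour et al. (2018), Acharya et al. (2018), Zhang (2021) and Kim (2026). Canonne et al. (2019) characterized optimal private tests between two known distributions. We take two ideas from Kim: bounding the power of a private test by a transport inequality, and maximizing over many scores without dividing the privacy budget.

**Symmetric inference.** The Poisson approximation for rare symbols follows Valiant (2011). Moments over windows of similar probability appear in Han et al. (2018), and the dimension $n^{1/3}$ appears in Han and Shiragur (2021). Our structure theorem is related in spirit to the optimality of linear estimators (Valiant and Valiant, 2011) and to the approximate independence of permutation mixtures (Han and Niles-Weed, 2024). Its proof instead uses the Hoeffding decomposition of the test.

### 1.4 Organization of the Paper

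Section 2 defines the problem and Section 3 states the results. Sections 4 and 5 present the upper and lower bounds. Section 6 treats continuous data and Section 7 lists limitations. Proofs are in the appendices.

**Notation.** The letters $c,C$ denote positive absolute constants. We put
$$
t=1\vee\varepsilon^{-1},\qquad \ell=\lceil\log^2 n\rceil,\qquad \psi(x)=(-1)\vee(x\wedge1),
$$
so that $\kappa=1\vee t^2/n$. A quantity is *negligible* if it is $O(n^{-A})$ for every fixed $A$, uniformly in $p,q,\varepsilon$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability. We write $\mathrm{Lap}(a)$ for centered Laplace noise of scale $a$.

## 2 Model and Competitive Formulation

### 2.1 Discrete Two-Sample Model

The alphabet is $\mathbb N$. The data are two independent i.i.d. samples of equal size, from $p$ and from $q$. A test is *valid* if it rejects with probability at most $1/3$ under every pair $(r,r)$. It *detects* $(p,q)$ if it rejects with probability at least $2/3$ under that pair. It is *symmetric* if its rejection probability is unchanged when one permutation of $\mathbb N$ is applied to all records.

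### 2.2 Differential Privacy

A test is $\varepsilon$-DP if replacing one record in either sample multiplies the probability of each decision by at most $e^\varepsilon$. We allow $\varepsilon=\infty$. The rejection probability $\phi$ of such a test satisfies

$$
|\phi(\mathcal D)-\phi(\mathcal D')|\le 1-e^{-\varepsilon}\le 1/t \tag{2}
$$

whenever the datasets $\mathcal D,\mathcal D'$ differ in one record.

### 2.3 Competitive Sample Complexity

Let $n^*(p,q,\varepsilon)$ be the least size of each sample at which some valid, symmetric, $\varepsilon$-DP test detects $(p,q)$. That test may depend on $p$ and $q$.

Symmetry is what makes this benchmark meaningful. Without it, an oracle separates any two distributions with disjoint supports using $O(t)$ records, which no single test can match with a sample size depending only on $t$.

Let $N^*(n,\varepsilon)$ be the least size of each sample at which one valid $\varepsilon$-DP test detects every pair with $n^*(p,q,\varepsilon)\le n$. This test need not be symmetric.

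## 3 Main Results

### 3.1 Competitive Rate under Central Differential Privacy

By (2), every pair has $n^*\ge t/6$. The condition $n\ge C_0t$ below therefore excludes only the bottom constant factor of the possible range.

**Theorem 1 (Competitive sample complexity).** *There is an absolute constant $C_0$ such that, for all $\varepsilon\in(0,\infty]$ and $n\ge C_0t$,*
$$
c\,\ell^{-1}\,n\,\Gamma(n,\varepsilon)\ \le\ N^*(n,\varepsilon)\ \le\ C\,\ell^{15}\,n\,\Gamma(n,\varepsilon).
$$
*The upper bound is attained by a polynomial-time test whose two error probabilities tend to zero uniformly as $n\to\infty$.*

The test does not need to know $n^*(p,q,\varepsilon)$. Given the available sample size, it uses the largest $n$ that the theorem permits.

Formula (1) has a simple reading. A symmetric test can resolve about $D\asymp n^{1/3}$ probability levels, and the oracle knows how the signal is spread across them. A private oracle needs total information at least $\kappa$. A test that does not know the spread pays a factor $\sqrt D/\kappa$ for sampling noise and a factor $(D/\kappa)^{1/3}$ for privacy noise.

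### 3.2 Privacy Phase Transition and Classification

**Corollary 2 (Phase transition).** *Let $\varepsilon=n^{-\alpha}$ with $0\le\alpha<1$. Up to logarithmic factors, $N^*(n,\varepsilon)$ is as follows.*

| Range of $\alpha$ | $N^*(n,\varepsilon)$ |
|---|---|
| $[0,\,1/2]$ | $n^{7/6}$ |
| $[1/2,\,13/24]$ | $n^{13/6}\varepsilon^{2}$ |
| $[13/24,\,2/3]$ | $n^{13/9}\varepsilon^{2/3}$ |
| $[2/3,\,1)$ | $n$ |

*The first row also holds for every $\varepsilon>1$, including $\varepsilon=\infty$.*

In the last row, knowing the two distributions saves a symmetric private test only logarithmic factors.

A *classifier* receives a training sample from $p$, a training sample from $q$, and a third sample from one of the two. It must identify the source of the third sample with error at most $1/3$ in each case.

**Corollary 3 (Classification).** *Consider all pairs for which some symmetric $\varepsilon$-DP classifier succeeds with $n\ge C_0t$ records per sample. Up to logarithmic factors, $n\,\Gamma(n,\varepsilon)$ records per sample are necessary and sufficient for one $\varepsilon$-DP classifier to succeed on all of them.*

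## 4 Upper Bounds

We first identify what the oracle can detect and then build a test that looks for all of it.

### 4.1 Windows and Local Signals

A *batch* consists of independent $\mathrm{Poisson}(2n)$ numbers of records from the two samples. In a batch, the counts $X_i,Y_i$ of symbol $i$ are independent Poisson variables with means $(\lambda_i\pm\Delta_i)/2$, where
$$
\lambda_i=2n(p_i+q_i),\qquad \Delta_i=2n(p_i-q_i),\qquad \sum_i\lambda_i=4n.
$$
Keeping $\lambda$ fixed, we write $\mathbb E_\Delta$ and $\mathbb P_\Delta$ for this law at any vector $\Delta$ with $|\Delta_i|\le\lambda_i$. The case $\Delta=0$ is the null pair with common distribution $(p+q)/2$.

Fix a small absolute constant $w\le1/20$, specified in Appendix B.1. Call $\Delta$ *regular* if $|\Delta_i|\le w\sqrt{\lambda_i}$ for all $i$.

A *layout* partitions the alphabet into a light set $L$ and windows $W_b$, indexed by integers $b\ge20$. Put $\sigma_b=wb$ and $k_b=|W_b|$, and call $m_b=k_b\sigma_b^2$ the *mass* of window $b$. The layout is *accurate* if
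$$
\sqrt{\lambda_i}\le22w\ \text{ on }L,\qquad |\sqrt{\lambda_i}-\sigma_b|\le3w\ \text{ on }W_b,\qquad \sum_b m_b\le5n.
$$
The last condition implies that at most $D:=(15n/w^2)^{1/3}$ windows are nonempty.

For $i\in W_b$, set
$$
x_i=(\lambda_i-\sigma_b^2)/\sigma_b,\qquad y_i=\Delta_i/\sigma_b.
$$
If the layout is accurate and $\Delta$ is regular, then $|x_i|,|y_i|\le1/2$.

We use the following families of *signals*. In (a)–(c) the members of a family are the nonempty windows, and sums run over $i\in W_b$.

- **(a)** One family for each $s=0,\dots,\ell$, with $\theta_b=\sigma_b\left|\sum_i y_ix_i^s\right|$.
- **(b)** One family with $\theta_b=\sigma_b\sum_i y_i^2$.
- **(c)** One family with $\theta_b=\sigma_b\left(\sum_i y_i^2\right)^{1/2}$.
- **(d)** One family for each $z\in\mathbb Z_{\ge0}^2$ with $1\le|z|\le\ell$, where $|z|=z_1+z_2$. It has a single member, with signal $|\Phi_z(\Delta)-\Phi_z(0)|$ and mass $\Phi_z(\Delta)+\Phi_z(0)$. Here $\Phi_z(\Delta)=\sum_{i\in L}\mathbb P_\Delta\{(X_i,Y_i)=z\}$.

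### 4.2 Structure of Symmetric Private Tests

**Proposition 4 (Structure theorem).** *Let $\lambda$ have finite support, let the layout be accurate, and let $\Delta$ be regular. Let $\Psi$ be a symmetric $[0,1]$-valued function of the counts that changes by at most $1/t$ when one record is added. Suppose that $\mathbb E_\Delta\Psi-\mathbb E_0\Psi\ge1/4$.*

*Then some family has $D'\le D$ members, each with signal at least $\theta$ and mass at most $m$, where $1/n\le\theta\le Cn$, $m\ge c\ell^{-3}$, and*
$$
D'\theta\ge \frac{ct}{\ell^{3}},\qquad \frac{D'\theta^2}{m}\ge \frac{c}{\ell^{6}},\qquad D'm\le Cn. \tag{3}
$$

The proof is in Appendix B.1. The first inequality in (3) is the privacy requirement and the second is the sampling requirement.

### 4.3 Universal Test and Guarantees

Let $K=\lceil\ell^{12}\Gamma\rceil$. A *block* consists of $K$ batches. The test uses:

- one sorting block;
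- one screening block;
- $\ell+1$ scoring blocks for each repetition $\rho=1,\dots,\ell^2$ and each of two copies.

Let $N$ be $4n$ times the total number of batches, so $N\le C\ell^{15}n\Gamma$. Batch sizes are drawn independently of the data. If they exceed the $N$ available records, which has negligible probability, the test accepts.

**Step 1: Layout.** Let $M_i$ be the pooled count of symbol $i$ in the sorting block, and let $v_i=\sqrt{M_i/K}$. For an offset $U\in[0,1)$, compute $b=\lfloor v_i/w-U\rfloor$. Put $i$ in $W_b$ if $b\ge20$, and in $L$ otherwise.

**Step 2: Scores.** Fix a repetition and a copy. Let $X_i^h,Y_i^h$ be the counts in its blocks $h=0,\dots,\ell$. For $i\in W_b$, put
$$
\hat y_i^h=\psi\!\left(\frac{X_i^h-Y_i^h}{K\sigma_b}\right),\qquad
\hat x_i^h=\psi\!\left(\frac{X_i^h+Y_i^h-K\sigma_b^2}{K\sigma_b}\right).
$$
The scores $A_b$ for families (a), (b) and (c) are, respectively,
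$$
K\sigma_b\sum_{i\in W_b}\hat y_i^0\hat x_i^1\cdots\hat x_i^s,\qquad
K\sigma_b\sum_{i\in W_b}\hat y_i^0\hat y_i^1,\qquad
K\sigma_b\sum_{i\in W_b}\eta_i\hat y_i^0 .
$$
The $\eta_i$ are independent fair signs. They are drawn afresh in each repetition and shared by its two copies.

For family (d), reassign each record of block $0$ to one of the two samples by a fair coin. In each batch of that block, count the light symbols whose count pair is $z$, and subtract the same count after reassignment. The score is the sum over the $K$ batches.

**Step 3: Aggregation.** For each family and each power of two $\tau\in[1,n^2]$, combine the two copies by
$$
S_b=\frac1{\ell^2}\sum_{\rho=1}^{\ell^2}\psi\!\left(A_b^{\rho,1}/\tau\right)\psi\!\left(A_b^{\rho,2}/\tau\right).
$$
Then form
$$
T^{\rm dense}=\tau\Big(\sum_bS_b-\sqrt D\Big)_+,\qquad
T^{\rm sparse}=\tau\sum_b\big(S_b-\ell^{-1/2}\big)_+ .
$$
From the counts in the screening block, form
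$$
T^{\rm screen}=\sum_i\Big(|X_i-Y_i|-\sqrt{\ell(X_i+Y_i)+\ell^2}\Big)_+ .
$$
Let $T(U)$ be the maximum of all these statistics.

**Step 4: Release.** Compute
$$
F=\int_0^1\min\{T(U),\ell t/2\}\,dU .
$$
Reject if $F+\mathrm{Lap}(C_1t)>\ell t/4$, where $C_1$ is the absolute sensitivity bound from Appendix B.2.

The integrand is a step function with at most $2N+1$ pieces, so the test runs in polynomial time.

Clipping at level $\tau$ limits the noise from windows of large mass, so no private estimate of the masses is needed. Averaging over $U$ makes the data-dependent layout stable under a change of one record.

**Proposition 5 (Privacy and validity).** *The test is $\varepsilon$-DP. Under every pair $(r,r)$, both $\mathbb EF$ and the rejection probability are negligible.*

**Theorem 6 (Power).** *If $n^*(p,q,\varepsilon)\le n$, then the test rejects with probability $1-o(1)$, uniformly over such pairs.*

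The proofs are in Appendices B.2 and B.3.

## 5 Lower Bounds

The hard pairs have about $n^{1/3}$ symbols with well-separated probabilities, perturbed by unknown signs. A symmetric oracle recognizes each symbol by its frequency, so it can use the signs. A single test must handle all sign patterns at once.

**Proposition 7 (Lower bound).** *For $n\ge C_0t$, we have $N^*(n,\varepsilon)\ge c\,\ell^{-1}n\,\Gamma(n,\varepsilon)$.*

The proof is in Appendix B.4. A second-moment bound yields the first term of $\Gamma$, and the transport inequality yields the second. A two-symbol example yields the third.

## 6 Adaptivity to Unknown Resolution

Let the data now lie in any measurable space. For a countable measurable partition $\pi$, write $P_\pi$ for the binned version of a distribution $P$.

**Corollary 8 (Best partition).** *Fix $A>0$, and let $\Pi$ be a family of at most $n^A$ such partitions. One $\varepsilon$-DP test with $C\ell^{15}n\Gamma$ records per sample has the following properties.*

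1. *Its type I error is $o(1)$ whenever $P=Q$.*
2. *Its power is $1-o(1)$ whenever $n^*(P_\pi,Q_\pi,\varepsilon)\le n$ for some $\pi\in\Pi$.*

For example, $\Pi$ may consist of the dyadic grids on $\mathbb R^d$ with a separate bin width between $n^{-A}$ and $n^A$ in each coordinate. The test then competes with every symmetric private histogram test on every such grid. No smoothness, isotropy, boundedness or tail condition is required.

## 7 Discussion

Theorem 1 identifies the polynomial cost of not knowing the two distributions at every privacy level. We have not optimized the logarithmic factors, and the test as stated is a theoretical construction.

Competitive and minimax guarantees are different. We do not claim that this test alone attains the Hölder rate of Kim (2026). Running the two tests on disjoint halves of the data gives both guarantees.

Two questions remain open. One is the competitive rate for unequal sample sizes. The other is the corresponding theory for independence testing, where the symmetry group permutes rows and columns separately.

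## References

- Acharya, J., Das, H., Jafarpour, A., Orlitsky, A. and Pan, S. (2011). Competitive closeness testing. *COLT*.
- Acharya, J., Das, H., Jafarpour, A., Orlitsky, A., Pan, S. and Suresh, A. T. (2012). Competitive classification and closeness testing. *COLT*.
- Acharya, J., Sun, Z. and Zhang, H. (2018). Differentially private testing of identity and closeness of discrete distributions. *NeurIPS*.
- Aliakbarpour, M., Diakonikolas, I. and Rubinfeld, R. (2018). Differentially private identity and equivalence testing of discrete distributions. *ICML*.
- Bobkov, S. and Ledoux, M. (1998). On modified logarithmic Sobolev inequalities for Bernoulli and Poisson measures. *J. Funct. Anal.* 156.
- Canonne, C., Kamath, G., McMillan, A., Smith, A. and Ullman, J. (2019). The structure of optimal private tests for simple hypotheses. *STOC*.
- Chan, S.-O., Diakonikolas, I., Valiant, G. and Valiant, P. (2014). Optimal algorithms for testing closeness of discrete distributions. *SODA*.
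- Diakonikolas, I. and Kane, D. (2016). A new approach for testing properties of discrete distributions. *FOCS*.
- Han, Y., Jiao, J. and Weissman, T. (2018). Local moment matching. *COLT*.
- Han, Y. and Niles-Weed, J. (2024). Approximate independence of permutation mixtures. Preprint.
- Han, Y. and Shiragur, K. (2021). On the competitive analysis and high accuracy optimality of profile maximum likelihood. *SODA*.
- Kim, I. (2026). Sharp minimax rates for smooth two-sample testing under central differential privacy. arXiv:2607.23974.
- Lam-Weil, J., Carpentier, A. and Sriperumbudur, B. (2022). Local minimax rates for closeness testing of discrete distributions. *Bernoulli* 28.
- Marton, K. (1986). A simple proof of the blowing-up lemma. *IEEE Trans. Inform. Theory* 32.
- Roos, B. (1999). On the rate of multivariate Poisson convergence. *J. Multivariate Anal.* 69.
- Valiant, G. and Valiant, P. (2011). The power of linear estimators. *FOCS*.
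- Valiant, G. and Valiant, P. (2017). An automatic inequality prover and instance optimal identity testing. *SIAM J. Comput.* 46.
- Valiant, P. (2011). Testing symmetric properties of distributions. *SIAM J. Comput.* 40.
- Zhang, H. (2021). *Statistical Inference in the Differential Privacy Model*. PhD thesis, Cornell University.

## Appendix Roadmap

Appendix A states three published results. Appendix B contains the proofs. Throughout, $n$ exceeds a large absolute constant, which the condition $n\ge C_0t$ ensures. In analyzing the test we take $p$ and $q$ to have finite support. The general case follows by approximation in total variation, since no bound depends on the support size.

## A Auxiliary Lemmas

**Lemma A.1 (Poisson concentration; Bobkov and Ledoux, 1998).** *Let $f$ be a function of finitely many independent Poisson variables whose means sum to $\mu$. Suppose that increasing any one variable by $1$ changes $f$ by at most $1$. Then $\operatorname{Var}f\le\mu$, and for $a>0$,*
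$$
\mathbb P(|f-\mathbb Ef|>a)\le2\exp\{-a^2/(8\mu+4a)\}.
$$

**Lemma A.2 (Poisson approximation; Roos, 1999, as used by Valiant, 2011).** *Let $Z_i$ be finitely many independent variables in a countable set containing $0$, and let $p_{iz}=\mathbb P(Z_i=z)$. The vector $(\#\{i:Z_i=z\})_{z\ne0}$ is within total variation distance*
$$
C\sum_{z\ne0}\frac{\sum_ip_{iz}^2}{\sum_ip_{iz}}
$$
*of a vector of independent Poisson variables with means $\sum_ip_{iz}$.*

The published statement has finitely many values of $z$. The countable case follows by truncation.

**Lemma A.3 (Transport; Marton, 1986, applied to private tests by Kim, 2026).** *Let $P_0$ be a product measure on $M$ records, and let $\phi$ satisfy (2). For every distribution $Q$ on datasets,*
$$
\mathbb E_Q\phi-\mathbb E_{P_0}\phi\le t^{-1}\sqrt{M\,\mathrm{KL}(Q\|P_0)/2}.
$$

## B Proofs of Main Results

### B.1 Proof of Proposition 4

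Let $\Delta^L$ equal $\Delta$ on $L$ and $0$ elsewhere. At least one of $\mathbb E_{\Delta^L}\Psi-\mathbb E_0\Psi$ and $\mathbb E_\Delta\Psi-\mathbb E_{\Delta^L}\Psi$ is at least $1/8$.

#### Case 1: the light symbols

Suppose the first difference is at least $1/8$. Average $\Psi$ over the counts outside $L$, whose law is the same on both sides. By symmetry, the result is a function $\bar\Psi$ of the numbers $N_z$ of light symbols with count pair $z\ne0$.

Write $\nabla_z\bar\Psi$ for the change when $N_z$ increases by one. Then $|\nabla_z\bar\Psi|\le1\wedge(|z|/t)$.

For a light symbol, $p_{iz}\le(22w)^{2|z|}/(z_1!\,z_2!)$. The error in Lemma A.2 is therefore at most $C(e^{2(22w)^2}-1)$. We fix $w$ so that this is at most $1/50$. After replacing the $N_z$ by independent Poisson variables on both sides, the difference of expectations is still at least $1/12$.

Let $\vartheta_z=\Phi_z(\Delta)-\Phi_z(0)$ and $m_z=\Phi_z(\Delta)+\Phi_z(0)$. Interpolate the Poisson means by $\Phi_z^u=\Phi_z(0)+u\vartheta_z$ for $u\in[0,1]$. The derivative of $\mathbb E\bar\Psi$ in $u$ is $\sum_z\vartheta_z\,\mathbb E\nabla_z\bar\Psi$.

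The Poisson identity $\Phi_z^u\,\mathbb E\nabla_z\bar\Psi=\operatorname{Cov}(\bar\Psi,N_z)$ gives
$$
|\mathbb E\nabla_z\bar\Psi|\le(\Phi_z^u)^{-1/2}\le\{(u\wedge(1-u))\,m_z\}^{-1/2}.
$$
The terms with $|z|>\ell$ contribute at most $2\sum_{i\in L}\mathbb P(X_i+Y_i>\ell)\le8n/\ell!$. Integrating in $u$, we obtain
$$
c\le\sum_{1\le|z|\le\ell}|\vartheta_z|\min\{\ell/t,\ m_z^{-1/2}\}.
$$

There are $O(\ell^2)$ terms, so one of them is at least $c\ell^{-2}$. For that $z$, take $D'=1$, $\theta=|\vartheta_z|$ and $m=m_z$. Since $\theta\le m\le8n$, all the conclusions hold.

#### Case 2: the windows

Suppose the second difference is at least $1/8$. Keep $\Delta$ on $L$ and use $u\Delta$ on the windows. By the mean value theorem, the derivative of $\mathbb E\Psi$ in $u$ is at least $1/8$ at some $u\in(0,1)$. Fix this $u$ and work under the corresponding law.

**Step 1: Variance budgets.** Let $V_i$ and $V_{ij}$ be the variances of the first- and second-order Hoeffding components of $\Psi$, viewed as a function of the independent pairs $(X_i,Y_i)$. Let $V(b)$ be the variance of the conditional expectation of $\Psi$ given the counts in $W_b$. Orthogonality and Lemma A.1 give
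$$
\sum_{i\in W_b}V_i+\sum_{\substack{i<j\\ i,j\in W_b}}V_{ij}\le V(b),\qquad
\sum_bV(b)\le1,\qquad
V(b)\le \frac{Cm_b}{t^2}. \tag{4}
$$

**Step 2: Analytic continuation.** Fix a nonempty window, and write $\sigma=\sigma_b$ and $k=k_b$.

For $\zeta=(x,y)\in\mathbb C^2$, let $P_\zeta$ be the complex measure given by the formula for two independent Poisson laws with means $(\sigma^2+\sigma x\pm\sigma y)/2$. Symbol $i$ currently has parameter $\zeta_i=(x_i,uy_i)$, and both of its means are at least $\sigma^2/4$.

Let $G_i(\zeta)$ be the expectation of $\Psi$ when the law of symbol $i$ is replaced by $P_\zeta$. Define $G_{ij}(\zeta,\zeta')$ in the same way for two symbols. These functions are entire. The window contributes
$$
\sum_{i\in W_b}y_i\,\partial_yG_i(\zeta_i)
$$
to the derivative in $u$.

For $a>0$ and complex $a'$, the likelihood ratio of $\mathrm{Poisson}(a')$ to $\mathrm{Poisson}(a)$ has mean squared modulus $\exp(|a'-a|^2/a)$. Hence $\mathcal L_i(\zeta)=dP_\zeta/dP_{\zeta_i}$ has $L_2$ norm at most $C$ on the polydisc $|x|,|y|\le2$.

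The difference $G_i(\zeta)-G_i(\zeta_i)$ is the expectation of $\mathcal L_i(\zeta)-1$ times the Hoeffding component indexed by $i$. So on this polydisc,
$$
|G_i(\zeta)-G_i(\zeta_i)|\le C\sqrt{V_i}. \tag{5}
$$
Using $(\mathcal L_i(\zeta)-1)(\mathcal L_j(\zeta')-1)$ and the component indexed by $\{i,j\}$, we similarly get
$$
\big|G_{ij}(\zeta,\zeta')-G_{ij}(\zeta,\zeta_j)-G_{ij}(\zeta_i,\zeta')+G_{ij}(\zeta_i,\zeta_j)\big|\le C\sqrt{V_{ij}}. \tag{6}
$$

**Step 3: Using symmetry.** Because $\Psi$ is symmetric, $G_{ij}$ is symmetric in its two arguments. Therefore
$$
G_j(\zeta)-G_i(\zeta)=G_{ij}(\zeta,\zeta_i)-G_{ij}(\zeta,\zeta_j).
$$
Up to a term constant in $\zeta$, this is the expression in (6) at $\zeta'=\zeta_i$.

Put $H=k^{-1}\sum_{j\in W_b}\partial_yG_j$. By Cauchy's estimate, (4), (5) and (6), on the unit polydisc we have
$$
|H|\le C\sqrt{V(b)/k},\qquad |\partial_yG_i-\partial_yG_j|\le C\sqrt{V_{ij}}.
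$$
By Cauchy–Schwarz and (4), replacing each $\partial_yG_i$ by $H$ changes the window's contribution by at most
$$
\frac Ck\sum_{i\ne j}|y_i|\sqrt{V_{ij}}\le C\sqrt{V(b)/k}\,\Big(\sum_iy_i^2\Big)^{1/2}.
$$

Since $|x_i|,|y_i|\le1/2$, Cauchy's estimate also gives
$$
|H(x_i,uy_i)-H(x_i,0)|\le C|y_i|\sqrt{V(b)/k}.
$$
It gives in addition an expansion $H(x,0)=\sum_s\gamma_sx^s$ with $|\gamma_s|\le C\sqrt{V(b)/k}$. The window's contribution is thus at most
$$
C\sqrt{\frac{V(b)}k}\left\{\sum_{s=0}^{\ell}\Big|\sum_iy_ix_i^s\Big|+\sum_iy_i^2+\Big(\sum_iy_i^2\Big)^{1/2}+k\,2^{-\ell}\right\}.
$$

**Step 4: Selecting a family.** The terms $k2^{-\ell}$ have negligible total contribution, since $\sum_bk_b\le Cn$. Recalling that $m_b=k_b\sigma_b^2$, one of the $\ell+3$ families (a)–(c) satisfies
$$
\sum_b\theta_b\sqrt{V(b)/m_b}\ge c/\ell .
$$
Windows with $\theta_b<1/n$ contribute at most $CD/n$ and may be dropped.

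The remaining windows have $\theta_b\in[1/n,Cn]$ and $m_b\in[c,5n]$. Group them into $O(\ell)$ dyadic classes of the form $\theta\le\theta_b<2\theta$ and $m/2<m_b\le m$. Some class, with $D'$ members, contributes at least $c\ell^{-2}$.

By (4) and Cauchy–Schwarz, the contribution of this class is at most
$$
C\theta\min\{D'/t,\ \sqrt{D'/m}\}.
$$
Also $D'm\le10n$. This proves (3). ∎

### B.2 Proof of Proposition 5

**Privacy.** Fix the batch sizes, the signs and the reassignment coins. A maximum of statistics changes by at most the largest change among them, and truncation does not increase changes.

Adding or removing a screening record changes $T^{\rm screen}$ by at most $3/2$.

Adding or removing a scoring record affects one symbol in one batch. In each family it changes one score, by at most $2$. Since $\psi$ is bounded by $1$ and is $1$-Lipschitz, $T^{\rm dense}$ and $T^{\rm sparse}$ change by at most $2$.

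Now let a sorting count $M_i$ increase by one, so that $v_i$ moves from $v$ to $v'$. The layout changes only if $v'\ge20w$ and a window boundary lies in $(v,v']$. The set of such $U$ has measure at most
$$
\frac{v'-v}{w}\le\frac1{wKv'} .
$$
For these $U$, symbol $i$ moves between two parts of the layout. Scores of families (a)–(c) change in at most two windows, each by at most $K\sigma_b\le Kv'$. Scores of family (d) change by at most $K\le Kv'/(20w)$. Thus $T(U)$ changes by at most $CKv'$, and its integral changes by at most $C$.

A replacement is one removal followed by one addition, so $F$ has sensitivity at most an absolute constant $C_1$. The release is $(1/t)$-DP, and $1/t\le\varepsilon$.

**Validity.** The sorting block contains at most $5nK$ records w.o.p. Since $K\sigma_b^2\le M_i$ for $i\in W_b$, at most $D$ windows are then nonempty. Condition on such a sorting block and on $U$.

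For a fixed family and $\tau$, the products in the definition of $S_b$ are independent across $b$ and $\rho$, and they lie in $[-1,1]$. Given the signs $\eta$, the two copies are independent and identically distributed. Hence, under any $\Delta$,
$$
\mathbb ES_b=\mathbb E\Big[\big(\mathbb E[\psi(A_b/\tau)\mid\eta]\big)^2\Big]\ge0. \tag{7}
$$
Hoeffding's inequality shows that w.o.p., for all families, all $\tau$ and all $b$,
$$
|S_b-\mathbb ES_b|\le\ell^{-1/2},\qquad \Big|\sum_b(S_b-\mathbb ES_b)\Big|\le\sqrt D. \tag{8}
$$

Under the null, every score is symmetric about zero. For families (a)–(c), exchange the two samples in block $0$. For family (d), exchange the original and reassigned labels. So $\mathbb ES_b=0$, and by (8) all dense and sparse statistics vanish w.o.p.

Given a symbol's pooled count in the screening block, its records are split between the samples by fair coins. Its term in $T^{\rm screen}$ is therefore positive with probability at most $2e^{-\ell/2}$. A union bound over the observed symbols gives $T^{\rm screen}=0$ w.o.p.

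It follows that $\mathbb EF$ is negligible. The Laplace noise exceeds $\ell t/8$ with negligible probability, which completes the proof. ∎

### B.3 Proof of Theorem 6

Take $U$ uniform on $[0,1)$. It suffices to show that $T(U)\ge\ell t/2$ with probability $1-o(1)$. Markov's inequality then gives $F\ge0.4\,\ell t$ with probability $1-o(1)$, and the test rejects.

**Step 1: The oracle as a function of one batch.** From each sample in a batch, select a uniformly random ordered set of $n$ records. If there are fewer than $n$, first pad with distinct symbols that do not otherwise occur. Let $\Psi$ be the oracle's rejection probability on the result, averaged over the selection.

The function $\Psi$ is symmetric. Adding one record changes the selection in at most one place under the natural coupling, so by (2) it changes $\Psi$ by at most $1/t$. Padding is needed only with negligible probability. Hence
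$$
\mathbb E_\Delta\Psi-\mathbb E_0\Psi\ge1/3-o(1).
$$

**Step 2: Irregular symbols.** Let $B=\{i:|\Delta_i|>w\sqrt{\lambda_i}\}$. Each $i\in B$ has $\lambda_i>w^2$, so $|B|\le Cn$. By Lemma A.1, w.o.p. each $i\in B$ contributes at least $K|\Delta_i|/2$ to $T^{\rm screen}$. We are therefore done unless
$$
K\sum_{i\in B}|\Delta_i|<\ell t. \tag{9}
$$

Assume (9), and let $\Delta'$ be $\Delta$ with its entries in $B$ set to zero. Then $\Delta'$ is regular.

Batches under $\Delta$ and $\Delta'$ can be coupled by moving a $\mathrm{Poisson}(|\Delta_i|/2)$ number of records of each symbol $i\in B$ from one sample to the other. This has two consequences.

1. The mean of $\Psi$ changes by at most $\ell/K$, so $\mathbb E_{\Delta'}\Psi-\mathbb E_0\Psi\ge1/4$.
2. The layout is unchanged, and the expected number of moved scoring records is at most $C\ell^4t$. By Appendix B.2 and Markov's inequality, all dense and sparse statistics change by at most $\ell^5t$ with probability $1-o(1)$.

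It remains to show that, under $\Delta'$, one of these statistics is at least $\ell^8t$ w.o.p.

**Step 3: The layout is accurate.** We have $M_i\sim\mathrm{Poisson}(K\lambda_i)$.

At most $4nK$ symbols have $K\lambda_i\ge1$. By Lemma A.1, each of them violates $|v_i-\sqrt{\lambda_i}|\le w$ with probability at most $2e^{-cK}$.

For any other symbol, a violation requires $M_i\ge\ell$, which has probability at most $K\lambda_i/\ell!$.

So w.o.p. there is no violation and $\sum_iM_i\le5nK$. On this event the layout is accurate for every $U$. Condition on such a layout, and take the family and the numbers $D',\theta,m$ supplied by Proposition 4 for $\Delta'$.

**Step 4: Means and fluctuations of the scores.** Since $|x_i|,|y_i|\le1/2$, Lemma A.1 shows that $\hat x_i^h$ and $\hat y_i^h$ have means $x_i$ and $y_i$ up to negligible error. Different blocks are independent.

For each of the $D'$ selected members, it follows that $|\mathbb EA_b|\ge K\theta$ up to negligible error in families (a) and (b). In family (d) the same holds exactly, because the reassigned counts have the law $\mathbb P_0$.

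In family (c), the conditional mean given $\eta$ is $K\sigma_b\sum_i\eta_iy_i$ up to negligible error. By the Paley–Zygmund inequality, this has absolute value at least $K\theta/2$ with probability at least $3/16$.

Given $\eta$, each selected score is within $C\ell\sqrt{Km}$ of its mean w.o.p. To see this, note that $Km\ge1$ and consider two cases.

- In families (a)–(c), the score is a $1$-Lipschitz function of Poisson counts with total mean at most $C\ell Km$, so Lemma A.1 applies.
- In family (d), it is a sum of independent terms in $[-1,1]$ with total variance at most $Km$, so Bernstein's inequality applies.

Choose the power of two $\tau$ with
$$
\max\{K\theta,\ \ell^2\sqrt{Km}\}\le\tau<2\max\{K\theta,\ \ell^2\sqrt{Km}\}.
$$
It lies in $[1,n^2]$, and the fluctuations are at most $\tau/4$ w.o.p.

If the conditional mean of a selected score has absolute value at most $\tau/2$, clipping is inactive w.o.p. Otherwise $\psi(A_b/\tau)$ has a fixed sign and absolute value at least $1/4$ w.o.p. Since $n^{-3}\le K\theta/\tau\le1$, equation (7) gives, for each selected member,
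$$
\mathbb ES_b\ge c\,(K\theta/\tau)^2. \tag{10}
$$

**Step 5: Aggregation.** Suppose first that $K\theta\ge\ell^2\sqrt{Km}$. By (8) and (10), every selected $S_b$ is at least a positive constant w.o.p. Then (3) gives
$$
T^{\rm sparse}\ge cKD'\theta\ge cKt/\ell^3\ge\ell^8t .
$$

Otherwise $\tau<2\ell^2\sqrt{Km}$. Put $I=D'\theta^2/m$. By (3), we have both $I\ge c\ell^{-6}$ and
$$
I=\frac{(D'\theta)^2}{D'm}\ge\frac{ct^2}{n\ell^6}.
$$
Hence $I\ge c\kappa/\ell^6$. The unselected members have nonnegative means by (7). Using $K\ge\ell^{12}n^{1/6}/\kappa$, we get
$$
\sum_b\mathbb ES_b\ge\frac{cKI}{\ell^4}\ge\frac{cK\kappa}{\ell^{10}}\ge4\sqrt D .
$$
By (8), w.o.p.,
$$
T^{\rm dense}\ge\frac{c\,\tau KI}{\ell^4}\ge\frac{cK^{3/2}I\sqrt m}{\ell^2}.
$$
Moreover, by (3),
$$
I\sqrt m=\sqrt I\;\frac{D'\theta}{\sqrt{D'}}\ge\frac{ct}{\ell^6}\sqrt{\frac\kappa D}.
$$
Finally, $K\ge\ell^{12}n^{1/9}/\kappa^{1/3}$ gives $K^{3/2}\ge c\,\ell^{18}\sqrt{D/\kappa}$. Therefore $T^{\rm dense}\ge c\ell^{10}t\ge\ell^8t$. ∎

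### B.4 Proof of Proposition 7

We begin with a sufficient condition for $n^*\le n$. Let $S$ be a symmetric statistic of $n$ records per sample with sensitivity at most $2$. Suppose its mean is zero under every pair $(r,r)$ and is at least $C_2\sqrt{n\kappa}=C_2(\sqrt n\vee t)$ under $(p,q)$.

The Efron–Stein inequality gives $\operatorname{Var}S\le4n$. For a large absolute constant $C_2$, Chebyshev's inequality then shows that thresholding $S+\mathrm{Lap}(2t)$ at $C_2\sqrt{n\kappa}/2$ is a valid $\varepsilon$-DP test that detects $(p,q)$.

Put $J=\lfloor(n/\ell^2)^{1/3}\rfloor$.

#### Case 1: $\kappa\le J$

**Step 1: The hard pairs.** On the symbols $1,\dots,2J$, let
$$
r_i=\frac{2J+i}{6J^2+J},\qquad \delta=\frac{C_2}{J}\sqrt{\frac\kappa n}.
$$
Then $2/(7J)\le r_i\le2/(3J)$ and $\delta\le1/(7J)$. For $\xi\in\{-1,1\}^J$, define
$$
p^\xi=r+\delta\sum_j\xi_j(e_{2j-1}-e_{2j}),\qquad q^\xi=2r-p^\xi,
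$$
where $e_i$ is the $i$th coordinate vector. Let $s_i$ be the sign of $p_i^\xi-r_i$.

**Step 2: The oracle.** Split each sample into two parts of size $h=\lfloor n/2\rfloor$. Let $M_i$ be the pooled counts in the first parts, and let $X_i,Y_i$ be the counts in the second parts. Put $\omega=\sqrt{\ell n/J}$.

The means $2hr_i$ of the $M_i$ are at least $(n-1)/(7J^2)\ge4\omega$ apart. So there is a $(1/\omega)$-Lipschitz function $g:\mathbb R\to[-1,1]$ that equals $s_i$ within distance $\omega$ of $2hr_i$, for every $i\le2J$. Define
$$
S=\sum_{i\in\mathbb N}g(M_i)\,\omega\,\psi\!\left(\frac{X_i-Y_i}{\omega}\right).
$$
This statistic is symmetric and has sensitivity at most $2$. Under any null pair, exchanging the two second parts reverses its sign, so its mean is zero.

Under $(p^\xi,q^\xi)$, the difference $X_i-Y_i$ has mean $2h\delta s_i$, and $2h\delta\le\omega/2$. By Bernstein's inequality, w.o.p. we have $g(M_i)=s_i$ and no clipping, for all $i\le2J$. Therefore
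$$
\mathbb ES=4hJ\delta-o(1)\ge C_2\sqrt{n\kappa},
$$
and so $n^*(p^\xi,q^\xi,\varepsilon)\le n$ for every $\xi$.

**Step 3: A single test.** Let $P_0$ be the law of $N$ records per sample under $(r,r)$. Let $Q$ be the uniform mixture over $\xi$ of the laws under $(p^\xi,q^\xi)$. Put
$$
a_j=\delta^2\left(r_{2j-1}^{-1}+r_{2j}^{-1}\right)\le7J\delta^2 .
$$
For independent uniform $\xi,\xi'$,
$$
1+\chi^2(Q\|P_0)=\mathbb E\Big(1+\sum_ja_j\xi_j\xi_j'\Big)^{2N}\le\exp\Big(2N^2\sum_ja_j^2\Big).
$$
Hence
$$
\mathrm{KL}(Q\|P_0)\le \frac{CN^2\kappa^2}{n^2J}.
$$

A valid test that detects all these pairs has $\mathbb E_Q\phi-\mathbb E_{P_0}\phi\ge1/3$. Pinsker's inequality gives $N\ge cn\sqrt J/\kappa$.

If $\kappa>1$, then $t^2=n\kappa$, and Lemma A.3 gives $N^3\ge cn^3J/\kappa$. If $\kappa=1$, this follows from the Pinsker bound. Thus
$$
N\ge cn\left\{\frac{\sqrt J}{\kappa}\vee\Big(\frac J\kappa\Big)^{1/3}\right\}\ge\frac{c\,n\Gamma}{\ell}.
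$$

#### Case 2: $\kappa>J$

Here $\Gamma\le C\ell$ and $\sqrt{n\kappa}=t$. Let $\delta=2C_2t/n$, which is at most $1/4$ when $C_0$ is large. Take $p=(1-\delta,\delta)$ and $q=(1,0)$.

In terms of the full-sample counts, let $S=\max_iY_i-\max_iX_i$. This statistic is symmetric, has sensitivity $1$, and has mean zero under every null pair. Under $(p,q)$ its mean is $n\delta-o(1)\ge C_2t$. So $n^*(p,q,\varepsilon)\le n$.

Datasets of size $N$ from $(p,q)$ and from $(q,q)$ can be coupled to differ in $N\delta$ records on average. By (2), a valid test that detects $(p,q)$ needs $N\delta/t\ge1/3$. Hence $N\ge cn\ge cn\Gamma/\ell$. ∎

### B.5 Proofs of Theorem 1 and the Corollaries

**Theorem 1.** Combine Proposition 5, Theorem 6 and Proposition 7. ∎

**Corollary 2.** Substitute $\kappa=n^{(2\alpha-1)_+}$ in (1) and compare the three terms. For $\varepsilon>1$, we have $\kappa=1$. ∎

**Corollary 3.** A valid test that detects $(p,q)$ gives a classifier of the same size. Apply it to the first training sample and the third sample, and answer "$q$" on rejection.

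Conversely, a classifier gives a test with a constant factor more records. Run it a large constant number of times with the third sample drawn from the first population, and equally often with it drawn from the second, always on fresh records. Reject if the two frequencies of the answer "$q$" differ by more than $1/6$. Their expectations agree under every pair $(r,r)$, and differ by at least $1/3$ under any pair on which the classifier succeeds.

Both reductions preserve symmetry. They preserve privacy because each record is used once. Neither depends on $(p,q)$ except through the procedure it is given. Apply them to the oracle and to the single procedure, and use Theorem 1. ∎

**Corollary 8.** Compute the statistic $F_\pi$ of Section 4.3 for each $\pi\in\Pi$, and use $\max_\pi F_\pi$ in the release step. The maximum has sensitivity at most $C_1$, so the test is $\varepsilon$-DP.

Under the null, its expectation is at most $\sum_\pi\mathbb EF_\pi$, which is negligible by Proposition 5. Under the alternative, the proof of Theorem 6 applies to the partition with $n^*(P_\pi,Q_\pi,\varepsilon)\le n$. ∎
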